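% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\NoRunningHeads
\define\bs{\backslash}
\document

\topmatter
\title Noncommutative Circuits of Bounded Depth, Leading Forms,
and Matrix Identities
\endtitle
\endtopmatter

\centerline{\bf Abstract}

We prove that a nonzero noncommutative polynomial computed by a circuit
with $s$ gates, with at most $\Delta$ sum gates on any path, is not an
identity for matrices of size $s^\Delta$. The field is arbitrary, the degree
may be exponential in $s$, and the circuit need not be homogeneous. This
gives a randomized polynomial time black-box identity test for all circuits
with bounded $\Delta$. Earlier tests for bounded depth and exponential
degree required homogeneity. The proof follows the leading forms of all
two-sided quotients of a polynomial through the circuit.

\centerline{\bf Introduction}

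Let $F$ be a field and $R=F\langle x_1,\dots ,x_n\rangle$ the free
associative algebra. A {\it circuit} of size $s$ is a sequence
$g_1,\dots ,g_s\in R$ in which each term is given as an affine linear form
(an input), as a product of two earlier terms (a product gate), or as a
linear combination of one or more distinct earlier terms (a sum gate). The
circuit computes $g_s$. Its {\it depth} is the largest number of sum gates
on a path from an input to $g_s$. Product gates are not counted, so even a
circuit of depth $0$ may have degree $2^{s-1}$.

\proclaim{Definition 1} The weights of the gates are given by $w(g)=1$ for
an input $g$, and
$$
w(gh)=\max (w(g),w(h)),\qquad
w(c_1h_1+\dots +c_mh_m)=w(h_1)+\dots +w(h_m).
$$
The weight of the circuit is $w(g_s)$.
\endproclaim

Thus a circuit of size $s$ and depth $\Delta$ has weight at most $s^\Delta$.

To test whether a circuit computes zero, one can evaluate it at random
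matrices. It is an open problem whether matrices of size polynomial in $s$
always suffice. We solve this problem for circuits of bounded depth, and
more generally for circuits of polynomial weight. Namely, we show that a
nonzero polynomial computed with weight $d$ does not vanish on $d\times d$
matrices (Theorem 6). The resulting test is stated in Theorem 7.

The difficulty is that the highest terms of a sum may cancel through
exponentially many degrees. What remains is then not determined by the
leading forms of the summands. One cannot avoid this by the usual
homogenization, since its cost depends on the degree. We therefore carry a
stronger statement through the induction: the leading form of {\it every}
nonzero two-sided quotient of a gate is not an identity. In a sum $f+g$ we
find the first position at which the leading form departs from the prefixes
of $f$. At that position a suitable quotient annihilates $f$ exactly, lower
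terms included, and leaves a quotient of $g$.

Evaluation at random matrices was proposed by Bogdanov and Wee [BW], who
treated circuits of polynomial degree using the degree bound for matrix
identities [AL]. Arvind, Joglekar, Mukhopadhyay and Raja [AJMR] treated
polynomials with at most exponentially many monomials. They also gave a
white-box test for $+$-regular circuits, a subclass of the homogeneous ones,
and a black-box test for homogeneous sums of products of linear forms.
Bharadwaj and Raja [BR] gave a black-box test for $+$-regular circuits of
any fixed depth. Lakhani and Saxena gave black-box tests for homogeneous
circuits of constant depth in a succinct model (we rely on the account in
[Lu, Section 1.4]). As far as we know, no polynomial bound was available
without homogeneity, even for sums of products of affine forms.

\remark{Remark} The weight of a general circuit can be exponential in $s$.
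We do not solve the problem for circuits of unrestricted depth.
\endremark

\subhead 1. Generic matrices and block triangular matrices\endsubhead
Let $R_k$ be the span of the words of length $k$, and $f_u$ the coefficient
of a word $u$ in $f\in R$. The {\it leading form} $\bar f$ of $f\ne 0$ is
its nonzero homogeneous component of highest degree. We put
$\deg 0=-\infty$.

Let $T_d$ be the set of polynomials which vanish at $n$ generic $d\times d$
matrices, that is, at matrices whose entries are independent commuting
variables over $F$. This is a homogeneous ideal of $R$, and
$T_{d+1}\subset T_d$. No nonzero affine form lies in $T_1$. We use the
following theorem of Amitsur [A].

\proclaim{Proposition 1} The algebra $R/T_d$ has no zero divisors.
\endproclaim

(If $F$ is finite, apply the theorem to an infinite extension of $F$.)

The next lemma is a form of the standard substitution of block triangular
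matrices, cf. [Le].

\proclaim{Lemma 2} Let $0\le j<k$ and
$$
h=\sum_{i=1}^r\sum_{l=1}^n a_ix_lc_{il},\qquad
a_i\in R_j,\quad c_{il}\in R_{k-j-1}.
$$
Suppose that $a_1,\dots ,a_r$ are linearly independent modulo $T_p$, and
that some $c_{il}$ is not in $T_q$. Then $h\notin T_{p+q}$.
\endproclaim

{\bf Proof}. Take matrices $X_l$, $H_l$, $Y_l$ of sizes $p\times p$,
$p\times q$, $q\times q$, all of whose entries are independent variables,
and put
$$
Z_l=\left(\matrix X_l&H_l\\ 0&Y_l\endmatrix\right),\qquad l=1,\dots ,n.
$$
The upper right block of $Z_{l_1}\cdots Z_{l_k}$ is
$$
\sum_{m=0}^{k-1}X_{l_1}\cdots X_{l_m}H_{l_{m+1}}Y_{l_{m+2}}\cdots Y_{l_k}.
$$
Hence in the upper right block of $h(Z)$ the part of degree $j$ in the
entries of the $X_l$ equals $\sum_{i,l}a_i(X)H_lc_{il}(Y)$.

Suppose that $h\in T_{p+q}$. Then this part is zero. Taking the coefficient
of $(H_l)_{\beta\gamma}$ in its entry $(\alpha ,\delta )$, we get
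$$
\sum_i a_i(X)_{\alpha\beta}\,c_{il}(Y)_{\gamma\delta}=0
$$
for all $l,\alpha ,\beta ,\gamma ,\delta$. Fix $l,\gamma ,\delta$ and a
monomial in the entries of $Y_1,\dots ,Y_n$, and let $\kappa_i\in F$ be its
coefficient in $c_{il}(Y)_{\gamma\delta}$. Then $\sum\kappa_ia_i\in T_p$, so
all $\kappa_i$ are zero. Thus all $c_{il}$ lie in $T_q$, a contradiction.
$\square$

\subhead 2. Quotients\endsubhead
For linear functionals $\lambda ,\mu$ on $R$ define the {\it left} and
{\it right quotients} of $f\in R$ by
$$
\lambda\bs f=\sum_{u,v}\lambda (u)f_{uv}\,v,\qquad
f/\mu =\sum_{u,v}f_{uv}\,\mu (v)\,u,
$$
where $u,v$ run over all words, including the empty word $1$. These
operations are classical, see [C], [N]. The left quotients of $f$ form a
linear space, and so do the right quotients. If $\varepsilon$ is the
functional $f\mapsto f_1$ (the constant term), then
$\varepsilon\bs f=f/\varepsilon =f$.

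Left and right quotients commute, and we call $\lambda\bs f/\mu$ a
{\it quotient} of $f$. One has $\lambda_1\bs (\lambda_2\bs f)=\lambda\bs f$,
where $\lambda (z)=\sum_{z=uv}\lambda_2(u)\lambda_1(v)$ for a word $z$, and
similarly on the right. So a quotient of a quotient of $f$ is a quotient of
$f$. Also,
$$
\mu (\lambda\bs f)=\lambda (f/\mu ).\tag 1
$$
If $f\ne 0$, then $1$ is a right quotient of $f$. Indeed, choose a longest
word $z$ occurring in $f$, and let $\mu$ be $f_z^{-1}$ on $z$ and zero on
all other words. In the same way, $1$ is a left quotient of $f$.

Suppose that $\deg f=k$, that $m\le k$, and that $\lambda$ vanishes on all
words of length less than $m$. Then
$$
\lambda\bs f=\sum_{|u|=m,\ |v|=k-m}\lambda (u)f_{uv}\,v
+(\text{terms of degree}<k-m).\tag 2
$$
The sum in (2) depends only on $\bar f$ and on the restriction of $\lambda$
to $R_m$. Note also that if $\lambda (1)=0$, then the left or right quotient
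by $\lambda$ strictly lowers the degree of every nonzero polynomial.

\proclaim{Definition 2} A polynomial $f$ is called $d$-visible if
$\bar h\notin T_d$ for every nonzero quotient $h$ of $f$.
\endproclaim

Quotients and scalar multiples of a $d$-visible polynomial are $d$-visible.
A $d$-visible polynomial is $(d+1)$-visible. Affine forms are $1$-visible,
since their quotients are affine forms.

\subhead 3. Products\endsubhead

\proclaim{Lemma 3} If $f$ and $g$ are $d$-visible, then so is $fg$.
\endproclaim

{\bf Proof}. Given $\lambda$ and $\mu$, put $a=\lambda\bs f$ and $b=g/\mu$.
Define functionals $\lambda '$, $\mu '$ by $\lambda '(1)=\mu '(1)=0$ and
$$
\lambda '(z)=\lambda (fz),\qquad \mu '(z)=\mu (zg)
$$
for nonempty words $z$. Then
$$
\lambda\bs (fg)/\mu =ab+a/\mu '+\lambda '\bs b.\tag 3
$$
Both sides are bilinear in $f$ and $g$, so it is enough to check (3) when
$f$ and $g$ are words. The left side is then the sum of
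$\lambda (u)\mu (v)z$ over all factorizations $fg=uzv$. There are three
mutually exclusive cases. The factorizations with $|u|\le |f|$ and
$|v|\le |g|$ give $ab$. Those with $|v|>|g|$ give $a/\mu '$, and those with
$|u|>|f|$ give $\lambda '\bs b$.

If $b=0$, then (3) is a quotient of $f$, and if $a=0$, it is a quotient of
$g$. Suppose that $a\ne 0$ and $b\ne 0$. Then $\deg (a/\mu ')<\deg a$ and
$\deg (\lambda '\bs b)<\deg b$. So the leading form of (3) is
$\bar a\bar b$. Neither factor lies in $T_d$, and by Proposition 1 their
product does not lie in $T_d$. $\square$

\subhead 4. Sums\endsubhead
The following lemma is the main step. In this generality it will be used
again in subsection 7.

\proclaim{Lemma 4} Let $f$ be $p$-visible, let $g$ be $q$-visible, and let
$h\in R$. Suppose that $\lambda\bs h$ is a left quotient of $g$ whenever
$\lambda\bs f=0$. Then $h$ is $(p+q)$-visible.
\endproclaim

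{\bf Proof}. For any functionals $\nu ,\mu$ the polynomials $\nu\bs f$,
$g/\mu$, $\nu\bs h/\mu$ again satisfy the hypothesis. Indeed, if
$\lambda\bs (\nu\bs f)=0$, then $\lambda\bs (\nu\bs h)=\kappa\bs g$ for some
$\kappa$, and so $\lambda\bs (\nu\bs h/\mu )=\kappa\bs (g/\mu )$. It is
therefore enough to prove that $\bar h\notin T_{p+q}$ when $h\ne 0$.

If $f=0$, take $\lambda =\varepsilon$. Then $h$ is a quotient of $g$, and we
are done. So let $f\ne 0$, and put $k=\deg h$.

Let $A$ be the space of right quotients of $f$. Let $A_j\subset R_j$ be the
space of the degree $j$ components of those elements of $A$ which have
degree at most $j$. Every nonzero element of $A_j$ is the leading form of a
quotient of $f$. Hence
$$
A_j\cap T_p=0.\tag 4
$$
We identify $R_k$ with $R_j\otimes R_{k-j}$ by multiplication. Since
$1\in A$, we have $A_0=F$. Thus there is a largest $j\le k$ such that
$$
\bar h\in A_j\otimes R_{k-j}.\tag 5
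$$
If $j=k$, then $\bar h\notin T_p$ by (4), and we are done. Suppose that
$j<k$. Choose a basis $a_1,\dots ,a_r$ of $A_j$. By (5),
$$
\bar h=\sum_{i,l}a_ix_lc_{il},\qquad c_{il}\in R_{k-j-1}.
$$
By (4), the $a_i$ are linearly independent modulo $T_p$. In view of
Lemma 2, it remains to show that some $c_{il}$ is not in $T_q$.

Since $j$ is maximal, $\bar h\notin A_{j+1}\otimes R_{k-j-1}$. So there is a
functional $\lambda_0$ on $R_{j+1}$ which vanishes on $A_{j+1}$ and for
which
$$
c=\sum_{i,l}\lambda_0(a_ix_l)c_{il}\ne 0.\tag 6
$$
Put $U=R_0+\dots +R_{j+1}$, and extend $\lambda_0$ to $U$ by zero on
$R_0,\dots ,R_j$. By the definition of $A_{j+1}$, this functional vanishes
on $U\cap A$. Hence it extends to $U+A$ by zero on $A$, and then to a
functional $\lambda$ on $R$.

By (1), $\mu (\lambda\bs f)=\lambda (f/\mu )=0$ for every $\mu$. So
$\lambda\bs f=0$, and therefore $\lambda\bs h$ is a quotient of $g$. By (2)
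with $m=j+1$, and by (6), the leading form of $\lambda\bs h$ is $c$. Since
$g$ is $q$-visible, $c\notin T_q$. By (6), some $c_{il}$ is not in $T_q$.
$\square$

\proclaim{Corollary 5} If $f$ is $p$-visible and $g$ is $q$-visible, then
$f+g$ is $(p+q)$-visible.
\endproclaim

{\bf Proof}. If $\lambda\bs f=0$, then $\lambda\bs (f+g)=\lambda\bs g$.
$\square$

\subhead 5. Circuits and matrix identities\endsubhead

\proclaim{Theorem 6} Let $f\ne 0$ be computed by a circuit of weight at most
$d$ over any field. Then neither $f$ nor $\bar f$ vanishes at generic
$d\times d$ matrices. In particular, this holds with $d=M^\Delta\le s^\Delta$
if the circuit has size $s$, depth $\Delta$, and at most $M\le s$ terms in
each sum.
\endproclaim

{\bf Proof}. Inputs are $1$-visible. By Lemma 3, Corollary 5 and induction,
every gate $g$ is $w(g)$-visible. Since $f$ is a quotient of itself,
$\bar f\notin T_d$. The ideal $T_d$ is homogeneous, so $f\notin T_d$.
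$\square$

The bound $d$ involves neither the degree, nor the number of variables, nor
the number of product gates.

{\bf Examples}. 1) A nonzero sum of $M$ products of affine forms, of any
lengths, is not an identity for $M\times M$ matrices.

2) If all sums have two terms and the depth is at most $c\log_2s$, then
matrices of size $\lfloor s^c\rfloor$ suffice.

3) Suppose that each sum has two terms, one of which has weight at most $b$.
Then the weight is at most $1+bs$, whatever the depth. For instance, the
recursion $f_0=x_1$, $f_{k+1}=f_kx_2f_k+x_3$ computes $f_k$ with weight
$k+1$, while $\deg f_k=2^{k+1}-1$.

\remark{Remark} The polynomial $x_1x_2-x_2x_1$ shows that $p+q$ cannot be
replaced by $\max (p,q)$ in Corollary 5. Also, Lemma 3 has no analogue for
entries of products of matrices. By the construction of [BC], every
polynomial, and so every matrix identity, is an entry of a product of
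$3\times 3$ matrices whose entries are affine forms.
\endremark

\subhead 6. Identity testing\endsubhead

\proclaim{Theorem 7} Let $f\ne 0$ be computed by a circuit of size at most
$s$ and weight at most $d$. Let $S$ be a finite subset of an extension field
of $F$, with $|S|\ge 2^s$. If the entries of $d\times d$ matrices
$X_1,\dots ,X_n$ are chosen independently and uniformly from $S$, then
$f(X_1,\dots ,X_n)\ne 0$ with probability at least $1/2$.

For every fixed $c$, deciding whether a circuit of size $s$ and weight at
most $s^c$, with coefficients in a finite field or in $\Bbb Z$, computes
zero is in {\rm coRP}. This applies in particular to all circuits of any
fixed depth.
\endproclaim

{\bf Proof}. By Theorem 6, some entry of the value of $f$ at generic
matrices is a nonzero commutative polynomial. Its degree is at most
$\deg f\le 2^{s-1}$. By the Schwartz--Zippel lemma [S], [Z], a nonzero
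polynomial of degree $D$ vanishes at a random point with coordinates in $S$
with probability at most $D/|S|$. This proves the first statement.

For the second, let $f$ be the output of the given circuit and $d$ its
weight. Let $X$ be a tuple of generic $d\times d$ matrices, and let
$u_\alpha ,v_\beta$ be new commuting variables. By Theorem 6, $f=0$ if and
only if
$$
\sum_{\alpha ,\beta}u_\alpha f(X)_{\alpha\beta}v_\beta =0.
$$
A commutative circuit for the left side can be written down in time
polynomial in $d$ and in the length of the given circuit. Identity testing
for commutative circuits of unrestricted degree is in coRP. Over a finite
field one evaluates at a random point of a sufficiently large extension.
Over $\Bbb Z$ one evaluates at a random point modulo a random integer, see
[IM]. $\square$

The test in the first statement makes one evaluation of $f$. It uses only
the numbers $n$, $s$, $d$ and does not need access to the circuit.

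\subhead 7. Other inputs and other gates\endsubhead
The proof of Theorem 6 uses only that every gate $g$ is $w(g)$-visible. So
any $d$-visible polynomial may be allowed as an input of weight $d$. This
lets us use as inputs the two classes of polynomials treated in [BW] and
[AJMR].

\proclaim{Proposition 8} {\rm i)} A polynomial of degree less than $2d$ is
$d$-visible.

{\rm ii)} A polynomial of degree at most $D$ with $t\ge 1$ monomials is
$d$-visible for $d=1+\lfloor\log_2(t(D+1))\rfloor$.
\endproclaim

{\bf Proof}. i) Quotients do not increase the degree, and $T_d$ contains no
nonzero polynomial of degree less than $2d$ [AL].

ii) Let $h$ be the leading form of a nonzero quotient, and $k=\deg h$. The
words of $h$ are factors of length $k$ of the $t$ given words, so there are
at most $t(D+1)$ of them. We now follow the isolation argument of [AJMR].
While more than one word remains, choose a position at which the remaining
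words do not all agree. Keep those which have a fixed least frequent letter
among the letters occurring there. Each step keeps at most half of the
words. So there are positions $j_1<\dots <j_r$, $r\le d-1$, and letters
$x_{l_1},\dots ,x_{l_r}$ such that exactly one word of $h$ has these letters
at these positions. Substitute
$$
x_l\mapsto \text{diag}(z_0,\dots ,z_r)+\sum_{m=1}^ry_{ml}E_{m-1,m},
$$
where $z_m$, $y_{ml}$ are commuting variables and $E_{ij}$ are matrix units.
In the entry $(0,r)$ of the value of $h$, the coefficient of
$$
y_{1l_1}\cdots y_{rl_r}\,z_0^{j_1-1}z_1^{j_2-j_1-1}\cdots z_r^{k-j_r}
$$
(of $z_0^k$ if $r=0$) is the coefficient of that word in $h$. Hence
$h\notin T_{r+1}$, and so $h\notin T_d$. $\square$

Some sums with arbitrarily many terms may also be treated as single gates.

\proclaim{Proposition 9} {\rm i)} If $f$ is $d$-visible, then so is
$\varphi (f)$ for every polynomial $\varphi$ in one variable over $F$.

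{\rm ii)} Let $f_1,\dots ,f_N$ be nonzero and $p$-visible, let
$g_1,\dots ,g_N$ be nonzero and $q$-visible, and let $\ell_{ij}$ be affine
forms. Then
$$
h=\sum_{i,j=1}^Nf_1\cdots f_i\;\ell_{ij}\;g_j\cdots g_N
$$
is $(p+q)$-visible.
\endproclaim

{\bf Proof}. We first check that for nonzero $a,b\in R$ the polynomial $a$
is a right quotient of $ab$. Choose $\mu$ with $b/\mu =1$. Formula (3) with
$\lambda =\varepsilon$ gives $(ab)/\mu =(1+Q)a$, where $Q$ is the operator
of right quotient by a functional vanishing at $1$. Since $Q$ lowers the
degree,
$$
a=\sum_{m=0}^{\deg a}(-Q)^m\bigl((ab)/\mu\bigr),
$$
which is a right quotient of $ab$. In the same way, $b$ is a left quotient
of $ab$.

i) We may assume that $f\ne 0$. Let $\deg\varphi\le N$. The polynomials
$1,f,\dots ,f^N$ are right quotients of $f^N$, and hence so is
$\varphi (f)$. By Lemma 3, $f^N$ is $d$-visible.

ii) By Lemma 3, $f=f_1\cdots f_N$ is $p$-visible and $g=g_1\cdots g_N$ is
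$q$-visible. Each term of $h$ has the form $a\ell b$, where $a$ is a right
quotient of $f$, $b$ is a left quotient of $g$, and $\ell$ is affine.
Suppose that $\lambda\bs f=0$. Then $\lambda\bs a=0$. Applying (3) twice
with $\mu =\varepsilon$, we get
$$
\lambda\bs (a\ell b)=\lambda '\bs (\ell b)
=(\lambda '\bs\ell )\,b+\lambda ''\bs b,
$$
where $\lambda '(1)=0$. Thus $\lambda '\bs\ell$ is a scalar, and the right
side is a left quotient of $g$. Hence so is $\lambda\bs h$, and Lemma 4
applies. $\square$

\remark{Remark} The weight bound of Theorem 6 therefore holds for circuits
with the inputs of Proposition 8 and the gates of Proposition 9, weighted as
in these propositions. The evaluation test of Theorem 7 holds for them as
well, with $|S|$ at least twice the degree. For example, a nonzero sum of
$M$ arbitrarily long products of polynomials of degree less than $2d$ is not
an identity for matrices of size $Md$.
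\endremark

\Refs

\ref\by [A] Amitsur, S.A.\paper The $T$-ideals of the free ring
\jour J. London Math. Soc.\vol 30\yr 1955\pages 470--475\endref

\ref\by [AL] Amitsur, S.A., and Levitzki, J.\paper Minimal identities for
algebras\jour Proc. Amer. Math. Soc.\vol 1\yr 1950\pages 449--463\endref

\ref\by [AJMR] Arvind, V., Joglekar, P.S., Mukhopadhyay, P., and Raja, S.
\paper Randomized polynomial-time identity testing for noncommutative
circuits\jour Theory of Computing\vol 15\yr 2019
\finalinfo see also arXiv:1606.00596 and arXiv:1611.07235\endref

\ref\by [BC] Ben-Or, M., and Cleve, R.\paper Computing algebraic formulas
using a constant number of registers\jour SIAM J. Comput.\vol 21\yr 1992
\pages 54--58\endref

\ref\by [BR] Bharadwaj, G.V.S., and Raja, S.\paper Randomized black-box PIT
for small depth $+$-regular non-commutative circuits
\jour arXiv:2411.06569\endref

\ref\by [BW] Bogdanov, A., and Wee, H.\paper More on noncommutative
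polynomial identity testing\jour Proc. 20th IEEE Conference on Computational
Complexity\yr 2005\pages 92--99\endref

\ref\by [C] Cohn, P.M.\book Free Ideal Rings and Localization in General
Rings\publ Cambridge University Press\yr 2006\endref

\ref\by [IM] Ibarra, O.H., and Moran, S.\paper Probabilistic algorithms for
deciding equivalence of straight-line programs\jour J. ACM\vol 30\yr 1983
\pages 217--228\endref

\ref\by [Le] Lewin, J.\paper A matrix representation for associative
algebras. I\jour Trans. Amer. Math. Soc.\vol 188\yr 1974\pages 293--308
\endref

\ref\by [Lu] Lu, Z.\paper Explicit matrix hitting points for noncommutative
algebraic branching programs\jour arXiv:2610.37677\endref

\ref\by [N] Nisan, N.\paper Lower bounds for non-commutative computation
\jour Proc. 23rd ACM Symposium on Theory of Computing\yr 1991
\pages 410--418\endref

\ref\by [S] Schwartz, J.T.\paper Fast probabilistic algorithms for
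verification of polynomial identities\jour J. ACM\vol 27\yr 1980
\pages 701--717\endref

\ref\by [Z] Zippel, R.\paper Probabilistic algorithms for sparse polynomials
\jour Lecture Notes in Comput. Sci.\vol 72\yr 1979\pages 216--226\endref

\endRefs
\enddocument
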